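\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimh}{\dim_{\mathcal{H}}}

\title[The multifractal formula for carpets]{A short proof of the multifractal formula for Bedford-McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Jordan and Rams that King's
formula describes the local dimension spectrum of a Bernoulli measure
on a Bedford-McMullen carpet, with no separation condition. The main
step is to show, by linear interpolation, that McMullen's limsup
inequality remains true for approximate squares which shrink to a
point without being nested.
\end{abstract}
\maketitle

\section{Introduction}

The local dimension spectrum of a measure records, for each $\alpha$,
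the Hausdorff dimension of the set of points at which balls of radius
$\rho$ have mass roughly $\rho^{\alpha}$. Bernoulli measures on the
carpets of Bedford \cite{bed} and McMullen \cite{mcmullen} are the
basic non-conformal examples for which it is known.

On a carpet it is convenient to replace balls by approximate squares,
whose masses are explicit products. One then compares the given measure
with an auxiliary Bernoulli measure. The comparison leaves an error
term $\sigma S_k-S_{\lfloor\sigma k\rfloor}$, where $S_k$ is a Birkhoff
sum and $0<\sigma<1$. McMullen observed that along the nested squares
defined by a single symbolic sequence this error, divided by $k$, has
non-negative upper limit. The difficulty in returning to balls is that
most of the mass near a point may lie in a neighbouring square, whose
symbolic sequence can be very different from that of the point.

King \cite{king} found the spectrum under a separation condition which
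rules this out. His work was extended to sponges by Olsen \cite{olsen}
and to Gibbs measures by Barral and Mensi \cite{BM}, who also obtained
the lower bound and the decreasing part of the spectrum without
separation. Barral and Feng \cite{BF} treat much more general measures
on the symbolic space. The separation condition was removed for
Bernoulli measures in the plane by Jordan and Rams \cite{JR}, and
theirs is the only earlier proof of the full statement that we know of;
see also the survey \cite[Section 7]{fraser}. In dimension three,
Bhouri and Selmi \cite{BS} have recently given examples in which
separation cannot be dropped.

Jordan and Rams work with the symbolic sequence of the point itself.
They look for scales at which two things happen at once: the error term
is favourable, and the point is far from the horizontal sides of its
square. To find these scales they argue by contradiction, first
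bounding the lengths of runs of equal digits and then constructing a
chain of scales inductively. Points on horizontal grid lines need a
separate argument.

Our purpose is to show that no such scales are needed. At every scale
we take the heaviest square near the point, and we compare these
squares with each other instead of with a coding of the point.
McMullen's inequality turns out to hold along \emph{any} sequence of
nearby squares (Proposition \ref{key}). The bound on runs, the
inductive construction and the division into cases all disappear.

Proposition \ref{key} and its proof are what is new here. The auxiliary
measure and the comparison identity are King's, following McMullen, and
the lower bound is the usual one \cite{king,BM,JR}. Deducing an upper
bound from a pointwise estimate on the auxiliary measure is also
standard, see \cite[Section 2]{fraser}. From \cite{JR} we take the idea
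of passing to a heavy neighbour, and two elementary observations: a
change of digit keeps a point away from the grid, and Birkhoff sums are
explicit along a run of equal digits. We use no result of these papers
without proving it.

\section{Statement of results}

Fix integers $2\leq m<n$ and put $\sigma=\log m/\log n$. From now on
logarithms are to base $m$ and balls are open. Let
$$D\subseteq\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}.$$
We call $i$ the row and $j$ the column of $(i,j)\in D$. As in
\cite{JR}, the only assumption on $D$ is that it occupies at least two
rows and at least two columns. The carpet $\Lambda$ is the attractor of
the maps
$$T_{ij}(x_1,x_2)=\left(\frac{x_1+j}{n},\frac{x_2+i}{m}\right),
\qquad (i,j)\in D.$$
Given a positive probability vector $(p_{ij})_{(i,j)\in D}$, let $\mu$
be the probability measure with
$\mu=\sum p_{ij}\,\mu\circ T_{ij}^{-1}$. For a measure $\nu$ we write
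$$d_{\nu}(x)=\lim_{\rho\to0}\frac{\log\nu(B(x,\rho))}{\log\rho}$$
when the limit exists, and $\underline{d}_{\nu}(x)$ for the lower
limit. The sets we study are
$$X_{\alpha}=\{x\in\Lambda:d_{\mu}(x)=\alpha\}.$$

For an occupied row $i$ and $t\in\R$ put $q_i=\sum_j p_{ij}$ and
$\gamma_i=\sum_j p_{ij}^t$, summing over those $j$ with $(i,j)\in D$.
King's function $\beta$ is given by
\begin{equation}\label{beta}
m^{\beta(t)}
=\sum_{(i,j)\in D}p_{ij}^t\,q_i^{(1-\sigma)t}\gamma_i^{\sigma-1}
=\sum_i q_i^{(1-\sigma)t}\gamma_i^{\sigma}.
\end{equation}
(In the arXiv version of \cite{JR} the definition is printed for $t>0$
and with the opposite sign of $\beta$. The calculation in Section 4 of
that paper uses all real $t$ and the sign above.) Finally, let
$\alpha_{\min}$ and $\alpha_{\max}$ be the least and the greatest of
the numbers
$$\alpha_{ij}=-\sigma\log p_{ij}-(1-\sigma)\log q_i,
\qquad (i,j)\in D.$$

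\begin{theorem}[Jordan and Rams]\label{main}
If $\alpha_{\min}<\alpha<\alpha_{\max}$ then
$$\dimh X_{\alpha}=\inf_{t\in\R}\,(\alpha t+\beta(t)).$$
This is a concave and differentiable function of $\alpha$ on
$(\alpha_{\min},\alpha_{\max})$.
\end{theorem}

Write $f(\alpha)$ for the infimum. Its properties are a matter of
calculus, and we deal with them first.

\begin{lemma}\label{legendre}
For each $\alpha\in(\alpha_{\min},\alpha_{\max})$ the infimum is
attained at a point $t_{\alpha}$ with $\beta'(t_{\alpha})=-\alpha$. The
function $f$ is concave and differentiable on this interval.
\end{lemma}
\begin{proof}
Since $\gamma_i\geq p_{ij}^t$, the last sum in \eqref{beta} gives
$\beta(t)\geq-t\alpha_{ij}$ for every $(i,j)\in D$. Hence
$\alpha t+\beta(t)\to\infty$ as $|t|\to\infty$, so a minimum point
$t_{\alpha}$ exists, and $\beta'(t_{\alpha})=-\alpha$. As an infimum of
affine functions, $f$ is concave.

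Sums, products and positive powers preserve log-convexity, so $\beta$
is convex. It is also real analytic, and we have just seen that
$\beta'$ is not constant. Thus $\beta'$ is strictly increasing and
$t_{\alpha}$ is continuous in $\alpha$. The definition of $f$ shows
that $f(\alpha+h)-f(\alpha)$ lies between $ht_{\alpha+h}$ and
$ht_{\alpha}$, so $f'(\alpha)=t_{\alpha}$.
\end{proof}

We quote one textbook fact \cite[Proposition 2.3]{falconer}. If $\nu$
is a finite Borel measure on $\R^2$ and $F$ is a non-empty Borel set,
then
\begin{enumerate}
\item[(a)] $\dimh F\geq s$ if $\nu(F)>0$ and
$\underline{d}_{\nu}(x)\geq s$ for all $x\in F$;
\item[(b)] $\dimh F\leq s$ if $\underline{d}_{\nu}(x)\leq s$ for all
$x\in F$.
\end{enumerate}
In Section \ref{lb} we introduce the auxiliary measure and use (a) to
prove that $\dimh X_{\alpha}\geq f(\alpha)$. In Section \ref{ub}, which
contains the new argument, we apply (b) to the same measure to get the
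reverse inequality. Throughout both sections we fix
$\alpha\in(\alpha_{\min},\alpha_{\max})$ and $t=t_{\alpha}$, so that
$f(\alpha)=\alpha t+\beta(t)$.

\section{Approximate squares and the lower bound}\label{lb}

Let $\Sigma=D^{\N}$. A sequence $\omega=((i_r,j_r))_{r\geq1}\in\Sigma$
has row digits $i_r$ and column digits $j_r$, and it codes the point
$$\Pi\omega=\Big(\sum_{r\geq1}j_rn^{-r},\ \sum_{r\geq1}i_rm^{-r}\Big).$$
Then $\Lambda=\Pi(\Sigma)$, and $\mu$ is the image under $\Pi$ of the
Bernoulli measure with weights $p_{ij}$. Both bounds use the following
remark on expansions in an integer base $b\geq2$.

\begin{lemma}\label{digits}
Let $y=\sum_{r\geq1}c_rb^{-r}$ and $y'=\sum_{r\geq1}c'_rb^{-r}$ have
digits in $\{0,\ldots,b-1\}$, and let $0\leq u<v$ be integers. If
$c_{u+1},\ldots,c_v$ are not all equal and $|y-y'|<b^{-v}$, then
$c'_r=c_r$ for all $r\leq u$.
\end{lemma}
\begin{proof}
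The distances from $y$ to the two ends of the interval
$\sum_{r\leq u}c_rb^{-r}+[0,b^{-u}]$ are $\sum_{r>u}c_rb^{-r}$ and
$\sum_{r>u}(b-1-c_r)b^{-r}$. Both are at least $b^{-v}$. So $y'$ is
interior to this interval, which determines its first $u$ digits.
\end{proof}

For $k\geq1$ write $l=l(k)=\lfloor\sigma k\rfloor$. The approximate
square of level $k$ defined by $\omega$ is
$$R_k(\omega)=\Big(\sum_{r\leq l}j_rn^{-r},\ \sum_{r\leq k}i_rm^{-r}\Big)
+[0,n^{-l}]\times[0,m^{-k}].$$
It contains $\Pi\omega$. Since $m^{-k}\leq n^{-l}<nm^{-k}$, its
diameter is less than $(n+1)m^{-k}$. The sequences whose row digits or
column digits are eventually constant form a null set, because $D$
occupies two rows and two columns. Any other sequence codes a point of
$R_k(\omega)$ exactly when it shares its first $k$ row digits and its
first $l$ column digits with $\omega$. Therefore
\begin{equation}\label{mass}
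\log\mu(R_k(\omega))
=\sum_{r\leq l}\log p_{i_rj_r}+\sum_{l<r\leq k}\log q_{i_r}.
\end{equation}

Following King, let $\mathbb{P}$ be the Bernoulli measure on $\Sigma$
with weights
$$P_{ij}=m^{-\beta(t)}p_{ij}^t\,q_i^{(1-\sigma)t}\gamma_i^{\sigma-1},$$
and let $\nu=\mathbb{P}\circ\Pi^{-1}$. Differentiating the last sum in
\eqref{beta} gives
\begin{equation}\label{mean}
\sum_{(i,j)\in D}P_{ij}\alpha_{ij}=-\beta'(t)=\alpha.
\end{equation}
Put $a_i=\log(\gamma_i/q_i^t)$ and $Q_i=\sum_jP_{ij}$. Then
\begin{align*}
\log P_{ij}&=t\log p_{ij}-\beta(t)+(\sigma-1)a_i,\\
\log Q_i&=t\log q_i-\beta(t)+\sigma a_i.
\end{align*}
Formula \eqref{mass} holds for $\nu$ with $P$ and $Q$ in place of $p$
and $q$. Hence, for every $\omega\in\Sigma$,
\begin{equation}\label{compare}
\log\nu(R_k(\omega))=t\log\mu(R_k(\omega))-k\beta(t)+E_k(\omega),
\end{equation}
where
$$E_k(\omega)=\sigma S_k(\omega)-S_{l(k)}(\omega),\qquad
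S_r(\omega)=a_{i_1}+\cdots+a_{i_r},\qquad S_0=0.$$

\begin{lemma}\label{typical}
For $\nu$ almost every $x$ we have $d_{\mu}(x)=\alpha$ and
$d_{\nu}(x)=f(\alpha)$.
\end{lemma}
\begin{proof}
By the strong law of large numbers, in $\mathbb{P}$ almost every
$\omega$ each $(i,j)\in D$ occurs with frequency $P_{ij}$. Fix such an
$\omega$ and let $x=\Pi\omega$. Since $S_k(\omega)/k$ converges,
$E_k(\omega)/k\to0$. So \eqref{mass}, \eqref{mean} and \eqref{compare}
give
\begin{equation}\label{limits}
-\frac1k\log\mu(R_k(\omega))\to\alpha,\qquad
-\frac1k\log\nu(R_k(\omega))\to f(\alpha).
\end{equation}
Let $\epsilon>0$. The frequencies are positive, so for large $k$ every
element of $D$ occurs in $\omega$ at a position in $(k,(1+\epsilon)k]$
and at a position in $(l,(1+\epsilon)l]$. We apply Lemma \ref{digits}
to each coordinate, noting that
$n^{-(1+\epsilon)l}\geq m^{-(1+\epsilon)k}$, to get the first of the
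inclusions
$$\Lambda\cap B(x,m^{-(1+\epsilon)k})\subseteq R_k(\omega)
\subseteq B(x,(n+1)m^{-k}).$$
The second is the bound on the diameter. As $\epsilon$ is arbitrary,
the local dimensions of $\mu$ and $\nu$ at $x$ exist and equal the
limits in \eqref{limits}.
\end{proof}

Applying (a) to the Borel set
$\{x\in X_{\alpha}:d_{\nu}(x)=f(\alpha)\}$, we obtain
$\dimh X_{\alpha}\geq f(\alpha)$.

\section{Upper bound}\label{ub}

By (b), it remains to show that $\underline{d}_{\nu}(x)\leq f(\alpha)$
at every point $x\in X_{\alpha}$. We control the error term in
\eqref{compare} by the next proposition. When all the sequences
$\omega^k$ coincide it is McMullen's inequality.

\begin{prop}\label{key}
Let $x\in\Lambda$, and let $\omega^1,\omega^2,\ldots\in\Sigma$ satisfy
$|\Pi\omega^k-x|<m^{-k-2}$ for all $k$. Then
$$\limsup_{k\to\infty}\frac{E_k(\omega^k)}{k}\geq0.$$
\end{prop}

We first deduce the upper bound. Let $x\in X_{\alpha}$ and
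$B_k=B(x,m^{-k-2})$. The squares $R_k(\omega)$ with $\Pi\omega\in B_k$
cover $\Lambda\cap B_k$. There are at most four of them, since they are
cells of a grid and their sides are longer than the diameter of $B_k$.
Choose $\omega^k$ with $\Pi\omega^k\in B_k$ so that
$\mu(R_k(\omega^k))$ is as large as possible. Then
$$\mu(R_k(\omega^k))\geq\tfrac14\,\mu(B_k)
\quad\text{and}\quad
R_k(\omega^k)\subseteq B(x,(n+2)m^{-k}).$$
Since $d_{\mu}(x)=\alpha$, these two facts imply that
$-\frac1k\log\mu(R_k(\omega^k))\to\alpha$. The same inclusion, followed
by \eqref{compare} and Proposition \ref{key}, now gives
\begin{align*}
\underline{d}_{\nu}(x)
&\leq\liminf_{k\to\infty}\Big(-\frac1k\log\nu(R_k(\omega^k))\Big)\\
&=\alpha t+\beta(t)-\limsup_{k\to\infty}\frac{E_k(\omega^k)}{k}
\ \leq\ f(\alpha).
\end{align*}
Thus $\dimh X_{\alpha}\leq f(\alpha)$. Together with Section \ref{lb}
and Lemma \ref{legendre}, this reduces Theorem \ref{main} to the
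proposition.

\subsection*{Proof of Proposition \ref{key}}
Let $M=\max_i|a_i|$ and $L=\limsup_k S_k(\omega^k)/k$, so that
$|L|\leq M$. Given $\lambda>L$, choose $C\geq0$ such that
$S_r(\omega^r)\leq\lambda r+C$ for all $r\geq1$. We claim that
\begin{equation}\label{line}
S_r(\omega^k)\leq\lambda r+C+2M
\qquad\text{whenever }0\leq r\leq k.
\end{equation}

Fix $k$ and let $i_1,i_2,\ldots$ be the row digits of $\omega^k$. The
graph of $r\mapsto S_r(\omega^k)$ is a polygonal line which can bend
only where $i_r\neq i_{r+1}$, while the right side of \eqref{line} is
affine in $r$. So it suffices to check \eqref{line} at these values of
$r$ and at the ends $r=0$ and $r=k$. At the ends it holds by the choice
of $C$. Suppose that $0<r<k$ and $i_r\neq i_{r+1}$. We have
$$|\Pi\omega^k-\Pi\omega^r|<2m^{-r-2}\leq m^{-r-1},$$
so Lemma \ref{digits}, with $u=r-1$ and $v=r+1$, shows that $\omega^k$
and $\omega^r$ have the same first $r-1$ row digits. Hence
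$S_r(\omega^k)\leq S_r(\omega^r)+2M\leq\lambda r+C+2M$, which proves
the claim.

Taking $r=l(k)$ in \eqref{line} gives
$$E_k(\omega^k)\geq\sigma S_k(\omega^k)-\lambda\,l(k)-C-2M.$$
Therefore $\limsup_k E_k(\omega^k)/k\geq\sigma(L-\lambda)$, and we let
$\lambda$ decrease to $L$. \qed

\end{document}
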